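\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\dimH}{\dim_{\mathsf H}}

\begin{document}

\title[Simultaneous approximation of orbits]{Simultaneous Diophantine approximation of orbits in the parameter space of beta expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_1,\dots,x_k$ be distinct points of $(0,1]$. We prove that their orbits under the $\beta$-transformation are independent for almost every $\beta>1$. The joint orbit is equidistributed for the product of the Parry measures, and its visits to an arbitrary sequence of boxes obey a Khintchine dichotomy and an asymptotic counting formula. We also show that, locally on an open set of full measure and for small $\alpha$, the bases for which the $k$ orbits infinitely often come simultaneously within $\beta^{-\alpha n}$ of given targets form a set of Hausdorff dimension
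\[
\frac{1-(k-1)\alpha}{1+\alpha}.
\]
The proof rests on two properties of the Fourier spectrum of functions of $T_\beta^nx$: it is singular, and for most $\beta$ it flattens measures under convolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a measure-preserving transformation and let $\{B_n\}$ be a sequence of small sets. The shrinking target problem of Hill and Velani \cite{HV} asks for the measure and the dimension of the set of $x$ such that $T^nx\in B_n$ infinitely often. The problem has a second form, in which the point is prescribed and the transformation varies in a family. This paper is concerned with the second form for the maps
\[
T_\beta x=\beta x-\lfloor\beta x\rfloor,\qquad x\in[0,1],\quad\beta>1 .
\]
Each $T_\beta$ preserves a unique probability measure $\nu_\beta$ equivalent to Lebesgue measure, the Parry measure \cite{Pa}.

For one orbit the theory is well developed. Blanchard \cite{Bl} classified the bases by the behaviour of the orbit of $1$, and Schmeling \cite{Sch} proved that this orbit is equidistributed for almost every $\beta$. Extending work of Persson and Schmeling \cite{PS}, Li, Persson, Wang and Wu \cite{LPWW} showed that for every $y\in[0,1]$ and $\ell_n\to\infty$,
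\begin{equation}\label{one}
\dimH\big\{\beta>1:|T_\beta^n1-y|<\beta^{-\ell_n}\text{ infinitely often}\big\}=\frac1{1+\alpha},
\end{equation}
where $\alpha=\liminf\ell_n/n$. L\"u and Wu \cite{LW} replaced $1$ by any point of $(0,1]$, and L\"u, Wang and Wu \cite{LWW} obtained the zero--full law for Lebesgue measure. Other families were considered by Aspenberg and Persson \cite{AP}.

We ask what happens to several orbits at once. Fix $k\ge2$ and distinct points $x_1,\dots,x_k\in(0,1]$, and put
\[
\bT^n_\beta=(T_\beta^nx_1,\dots,T_\beta^nx_k)\in[0,1]^k .
\]
There are now $k$ quantities and only one parameter. The question is therefore related to \eqref{one} as approximation on curves (see \cite{BY}) is related to approximation on the line. Simultaneous results are known for fixed bases when the starting points vary freely \cite{LLVZ,Wu}, and for one typical point in several different bases \cite{BS}. There, independence comes from having $k$ free variables or different rates of expansion. Here we have neither. To our knowledge, it has not been shown even for $k=2$ that $\{\bT_\beta^n\}$ is dense for almost every $\beta$.

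A \emph{box} is a product of intervals, and $|\cdot|$ denotes Lebesgue measure.

\begin{thm}\label{thmA}
Let $x_1,\dots,x_k\in(0,1]$ be distinct. Let $\{R_n\}_{n\ge1}$ be any sequence of boxes in $[0,1]^k$ and put $V_N=\sum_{n\le N}|R_n|$. Then for almost every $\beta>1$,
\[
\sharp\{n\le N:\bT_\beta^n\in R_n\}=\sum_{n\le N}\nu_\beta^k(R_n)+O_\beta\big(1+V_N^{1/2}\log^2(V_N+2)\big).
\]
In particular:
\begin{enumerate}
\item $\{\bT^n_\beta\}$ is equidistributed for $\nu_\beta^k$ for almost every $\beta$;
\item for any $y_{i,n}\in[0,1]$ and $\psi_i(n)\in[0,1]$, the set of $\beta$ such that
\[
|T_\beta^nx_i-y_{i,n}|<\psi_i(n)\quad(1\le i\le k)\qquad\text{for infinitely many }n
\]
is null or of full measure according as $\sum_n\psi_1(n)\cdots\psi_k(n)$ converges or diverges.
\end{enumerate}
\end{thm}

For $\mathbf y\in[0,1]^k$ and non-negative integers $\ell_n$, define
\[
E(\{\ell_n\},\mathbf y)=\Big\{\beta>1:\max_{1\le i\le k}|T_\beta^nx_i-y_i|<\beta^{-\ell_n}\text{ for infinitely many }n\Big\}.
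\]

\begin{thm}\label{thmB}
Let $x_1,\dots,x_k\in(0,1]$ be distinct. There is an open set $\mathcal O\subset(1,\infty)$ of full measure with the following property. For every non-degenerate compact interval $I\subset\mathcal O$ there is $\alpha_0>0$ such that
\[
\dimH\big(E(\{\ell_n\},\mathbf y)\cap I\big)=\frac{1-(k-1)\alpha}{1+\alpha}
\]
whenever $\mathbf y\in[0,1]^k$ and $\alpha=\liminf\ell_n/n\le\alpha_0$.
\end{thm}

\begin{rem}
No arithmetic condition is imposed on the points, and no monotonicity on the targets. This contrasts with integer bases, where the orbit of $x$ determines that of $2x$. Some restriction on $\alpha$ is necessary in Theorem \ref{thmB}, since the formula is negative for $\alpha>1/(k-1)$. Our $\alpha_0$ is not explicit, and we do not know the dimension for larger $\alpha$.
\end{rem}

\begin{rem}
For one orbit, $\beta\mapsto T_\beta^nx$ is nearly affine on a cylinder, and its image is typically a sizeable part of $[0,1]$. This transfers the mixing of $T_\beta$ to the parameter space. For $k$ orbits the image is only a segment of the cube, in a position that we cannot control. So we must prove that \emph{every} segment with a suitable direction equidistributes under $T_\beta\times\dots\times T_\beta$. This is false for some directions, such as that of the diagonal. In Section \ref{sec:speed} we show that the direction which actually occurs is suitable for almost every $\beta$.
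\end{rem}

\begin{rem}
The Cauchy--Schwarz inequality bounds the relevant correlations by a constant, and the task is to gain an exponentially small factor. For two orbits the gain comes from exponential separation, in the spirit of Hochman \cite{Ho}. For three or more, we use a quantitative form of an idea of Host \cite{Host}: singular spectrum upgrades pairwise independence to independence. Both steps need the spectral estimates of Section \ref{sec:spec}. These are modelled on the use of Riesz products and of the Erd\H os--Kahane argument \cite{PSS} for substitution flows by Bufetov and Solomyak \cite{BuS}. They are combined with Shmerkin's inverse theorem \cite{Sh} in the manner of Rossi and Shmerkin \cite{RS}.
\end{rem}

\section{Preliminary}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. When the base is clear we write $T$ and $\nu$ for $T_\beta$ and $\nu_\beta$. The digits of $x$ are $a_n(x,\beta)=\lfloor\beta T^{n-1}x\rfloor$, and those of $1$ are denoted by $\varepsilon_n$. Put
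\begin{equation}\label{cdef}
c(x,\beta)=\sum_{j\ge0}\beta^{-j}T_\beta^jx=\sum_{i\ge1}i\,a_i(x,\beta)\beta^{-i}.
\end{equation}
If $\beta_0$ is transcendental over $\Q(x)$, the orbit of $x\ne0$ never meets $0$. Then every digit of $x$ is constant near $\beta_0$, and $c(x,\cdot)$ is continuous at $\beta_0$.

We work near a transcendental $\beta_0>1$, in an interval $J=[\beta_-,\beta_+]$ with $\beta_-<\beta_0<\beta_+\le\beta_-^2$. It will be shrunk finitely many times. Implied constants are uniform in $\beta\in J$, and $\kappa$ is a positive constant that may decrease from line to line. The countably many bases in which $1$ has a finite expansion are ignored.

\subsection{Full words}
The \emph{cylinder} of a word $w$ of length $n$ is the set of $x\in[0,1)$ whose digits begin with $w$. The word is \emph{admissible} if its cylinder is non-empty, and \emph{full} if $T^n$ maps its cylinder onto $[0,1)$. We call the words $\varepsilon_1\cdots\varepsilon_{j-1}a$ with $0\le a<\varepsilon_j$ \emph{prime}.

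By Parry's criterion \cite{Pa} (see also \cite{FW}), the full words are the concatenations of prime words. Each admissible word is uniquely of the form $w\varepsilon_1\cdots\varepsilon_j$ with $w$ full (possibly empty) and $j\ge0$, and its cylinder is mapped affinely onto $[0,T^j1)$. Under Lebesgue measure the digit sequence is a concatenation of independent prime words, each prime word of length $j$ having probability $\beta^{-j}$. The lengths of the full prefixes are called \emph{renewal times}. The density of $\nu$ is $c(1,\beta)^{-1}\sum_{j\ge0}\beta^{-j}\mathbf 1_{[0,T^j1)}$, which is bounded above and below.

Let $u_n$ be the probability that $n$ is a renewal time. The next lemma is classical for a fixed base, and we need it uniformly.

\begin{lem}\label{mix}
If $J$ is small, there is $\lambda<1$ such that $u_n=c(1,\beta)^{-1}+O(\lambda^n)$ and, for all intervals $U,I\subset[0,1)$,
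\begin{align*}
|U\cap T^{-n}I|&=|U|\,\nu(I)+O(\lambda^n|I|),\\
\nu(U\cap T^{-n}I)&=\nu(U)\nu(I)+O(\lambda^n|I|).
\end{align*}
\end{lem}

\begin{proof}
We have
\[
\Big(\sum_nu_nz^n\Big)^{-1}=1-\sum_{j\ge1}\varepsilon_j(z/\beta)^j=(1-z)\sum_{j\ge0}T^j(1)\,(z/\beta)^j .
\]
The last series has no zero in $|z|\le1$, because $\varepsilon_1\ge1$. As $\beta\to\beta_0$ it converges locally uniformly in $|z|<\beta_0$. This gives the estimate for $u_n$. After increasing $\lambda$, it follows that
\[
|T^{-n}I|=\sum_{j\le n}u_{n-j}\beta^{-j}|I\cap[0,T^j1)|=\nu(I)+O(\lambda^n|I|).
\]
An interval $[0,a)$ is a disjoint union of cylinders of full words, at most $\beta$ of each length. Those of length greater than $n$ lie in one cylinder of order $n$. Summing, and increasing $\lambda$ again, proves the first formula for $U=[0,a)$, hence for all $U$. The second follows from the form of the density.
\end{proof}

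\begin{lem}\label{stab}
Let $\beta,\beta'\in J$, $m\ge1$ and $|\beta-\beta'|\le\Delta$. For all $y'$ outside a set of measure $O(m\beta_+^m\Delta)$, determined by $\beta',m,\Delta$, we have
\[
|T_\beta^jy-T_{\beta'}^jy'|\ll\beta_+^m\Delta\qquad\text{whenever }|y-y'|\le\Delta,\ j\le m .
\]
Moreover $|\nu_\beta(I)-\nu_{\beta'}(I)|\ll|\beta-\beta'|^\kappa$ for all intervals $I$.
\end{lem}

\begin{proof}
As long as the digits agree, the distance at time $j$ is $O(\beta_+^j\Delta)$. So the digits agree unless some $T_{\beta'}^jy'$ with $j\le m$ is within $O(\beta_+^m\Delta)$ of $0$ or $1$. Lemma \ref{mix} bounds the measure of such $y'$. For the last assertion, use $\nu(I)=|T^{-m}I|+O(\lambda^m)$ with $\beta_+^m\asymp|\beta-\beta'|^{-1/2}$.
\end{proof}

\subsection{Cylinders in the parameter space}
An \emph{$x$-cylinder} of order $n$ is a set of bases in which $x\in(0,1]$ has given first $n$ digits.

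\begin{lem}\label{cyl}
The $x$-cylinders of order $n$ are intervals. On each of them, $\beta\mapsto T^n_\beta x$ is an increasing polynomial, which vanishes at the left endpoint if that endpoint is greater than $1$. In $J$ its first two derivatives are
\[
\beta^{n-1}\big(c(x,\beta)+O(\beta^{-n})\big)\qquad\text{and}\qquad O(n^2\beta^n).
\]
An interval $U\subset J$ meets $O((\sup U)^n|U|+n)$ of these cylinders. Likewise, for fixed $\beta$, an interval $U\subset[0,1)$ meets $O(\beta^n|U|+n)$ cylinders of order $n$.
\end{lem}

\begin{proof}
By induction the derivative is $\sum_{j<n}\beta^{n-1-j}T^jx$, and a cylinder of order $n-1$ is cut where the increasing function $\beta T_\beta^{n-1}x$ is an integer. This function starts from $0$ on each piece of $U$, except possibly the first. Its derivative is $O(\beta^n)$, so there are $O((\sup U)^n|U|+1)$ new cuts at step $n$. Sum over the steps. The proof for fixed $\beta$ is the same.
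\end{proof}

\subsection{Two tools}
We use the standard sampling inequality. If a measure $\rho$ on $(\R/\Z)^d$ gives mass at most $AN^{-d}$ to every cube of side $1/N$, and $G$ is a trigonometric polynomial of degree $O(N)$ in each variable, then
\begin{equation}\label{samp}
\int|G|^2\,d\rho\ll A\|G\|_2^2 .
\end{equation}

A set $A\subset\Z\cap[0,2^{rD})$ is \emph{uniform with branching numbers} $R_0,\dots,R_{r-1}$ if each dyadic interval of length $2^{(j+1)D}$ that meets $A$ contains exactly $R_j$ dyadic intervals of length $2^{jD}$ that meet $A$. For measures on $\Z$, $\|\cdot\|_2$ is the $\ell^2$ norm. The following is part of \cite[Theorem 2.1]{Sh}, rescaled to the integers.

\begin{thm}[Shmerkin]\label{inv}
Given $\epsilon>0$ and $D_0$, there are $D\ge D_0$ and $\epsilon'>0$ such that the following holds for large $r$. Let $\mu,\mu'$ be probability measures on $\Z\cap[0,2^{rD-1})$ with $\|\mu*\mu'\|_2\ge2^{-\epsilon'rD}\|\mu\|_2$. After translating the measures modulo $2^{rD}$, there are uniform sets $A,B$, with branching numbers $R_j,R_j'$, such that:
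\begin{enumerate}
\item $\|\mu|_A\|_2\ge2^{-\epsilon rD}\|\mu\|_2$, and $\mu(a)\le2\mu(a')$ for all $a,a'\in A$;
\item $\mu'(B)\ge2^{-\epsilon rD}$;
\item for each $j$, either $R_j'=1$ or $R_j\ge2^{(1-\epsilon)D}$.
\end{enumerate}
\end{thm}

\section{Speeds of orbits in the parameter space}\label{sec:speed}

By Lemma \ref{cyl}, $\bT_\beta^n$ moves in nearly the direction $\mathbf c(\beta)=(c(x_i,\beta))_{i\le k}$. We first show that the ratios of these speeds are not powers of $\beta$.

\subsection{Absence of resonance}

\begin{pro}\label{nonres}
Let $x,y\in(0,1]$ be distinct and let $r\ge0$ be an integer. Then $Z=\{\beta>1:c(y,\beta)=\beta^rc(x,\beta)\}$ is a null set.
\end{pro}

\begin{proof}
Suppose not, and let $\beta_0\in Z$ be a density point of $Z$ that is transcendental over $\Q(x,y)$. For $\beta<\beta'$, let $j_x$ and $j_y$ be the first places at which the digits of $x$ and of $y$ in the two bases differ. Put $n=\min(j_x-r,j_y)$ and $h=\beta'-\beta$.

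\emph{Claim. Along any sequence of pairs in $Z$ with $\beta,\beta'\to\beta_0$ and $h\beta'^{\,n}\to0$, we eventually have $j_x-r=j_y$.}

Let $a_i,a_i'$ be the digits of $x$ in the two bases, and $b_i,b_i'$ those of $y$. Since both expansions represent $x$,
\[
\sum_i(a_i'-a_i)\beta'^{-i}=\sum_ia_i(\beta^{-i}-\beta'^{-i})=\frac h\beta\,c(x,\beta)+O(h^2).
\]
By \eqref{cdef}, and since $nh\to0$,
\[
c(x,\beta')-c(x,\beta)=\sum_i(i-n-r)(a_i'-a_i)\beta'^{-i}+\frac{nh}\beta\,c(x,\beta)+O(h).
\]
The same holds for $y$, with $i-n$ in place of $i-n-r$. Subtract $\beta'^{\,r}$ times the first identity from the second. As $\beta,\beta'\in Z$, the left sides and the terms in $nh$ cancel up to $O(h)$. Multiplying by $\beta'^{\,n}$, we get
\begin{equation}\label{twosums}
\sum_{i\ge0}i(b'_{n+i}-b_{n+i})\beta'^{-i}-\sum_{i\ge0}i(a'_{n+r+i}-a_{n+r+i})\beta'^{-i}\longrightarrow0 .
\end{equation}
Pass to a subsequence along which $j_y-n$ and $j_x-r-n$ have limits $p$ and $p'$ in $\{0,1,\dots,\infty\}$. One of them is $0$.

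If $p=\infty$, the first sum tends to $0$. If $p<\infty$, then $\beta T_\beta^{j_y-1}y$ increases by $o(1)$ between the two bases and crosses an integer. So the digit at $j_y$ increases by $1$, while $T_\beta^{j_y}y\to1$ and $T_{\beta'}^{j_y}y\to0$. The following digits converge to those of $1$ in base $\beta_0$ and to zeros, respectively. Hence the first sum tends to
\[
\beta_0^{-p}\Big(p-\sum_{i\ge1}(p+i)\varepsilon_i\beta_0^{-i}\Big)=-\beta_0^{-p}c(1,\beta_0).
\]
The second sum behaves in the same way, so \eqref{twosums} forces $p=p'=0$. This proves the claim.

Let $\gamma_x$ be the left endpoint of the $x$-cylinder of order $N+r$ containing $\beta_0$, and $\gamma_y$ that of the $y$-cylinder of order $N$. Both are $\beta_0-O(\beta_0^{-N})$. Suppose $\gamma_y\le\gamma_x$; the other case is symmetric. By density there are $\beta,\beta'\in Z$ with
\[
\beta<\gamma_x\le\beta'\le\beta_0,\qquad\beta'-\beta=o(\beta_0^{-N})\quad(N\to\infty).
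\]
For this pair $j_x\le N+r$. The claim gives $j_y\le N$, that is, $\beta<\gamma_y$. Thus $|\gamma_x-\gamma_y|=o(\beta_0^{-N})$. By Lemma \ref{cyl} and $\beta_0\in Z$,
\[
D_N:=T_{\beta_0}^Ny-T_{\beta_0}^{N+r}x=\beta_0^{N-1}c(y,\beta_0)(\gamma_x-\gamma_y)+o(1)\longrightarrow0 .
\]
Since $D_{N+1}-\beta_0D_N$ is an integer, $D_{N+1}=\beta_0D_N$ for large $N$, and hence $D_N=0$. This is a polynomial equation for $\beta_0$ over $\Q(x,y)$. Its leading coefficient is $-x$ if $r>0$ and $y-x$ if $r=0$, a contradiction.
\end{proof}

From now on $\beta_0$ is transcendental over $\Q(x_1,\dots,x_k)$, and no ratio $c(x_i,\beta_0)/c(x_j,\beta_0)$ with $i\ne j$ is an integer power of $\beta_0$. Almost every $\beta_0$ is of this kind. By continuity at $\beta_0$, we may choose $J$, a compact set $\mathcal C\subset(0,\infty)^k$ containing $\mathbf c(J)$, and $\eta_0>0$ such that
\begin{equation}\label{eta}
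\|\log_\beta(c_i/c_j)\|\ge\eta_0\qquad(\beta\in J,\ \mathbf c\in\mathcal C,\ i\ne j).
\end{equation}
A \emph{segment} is a map $\gamma(s)=\tau+s\mathbf c$ from an interval into $[0,1)^k$, with $\mathbf c\in\mathcal C$.

\subsection{Spreading across a segment}
The image of a segment under $T^m$ consists of many parallel segments. We show that they do not pile up.

\begin{pro}\label{sep}
If $J$ is small, there are $C_1,\kappa_1>0$ with the following property. For each $m$ and all $\beta\in J$ outside a set of measure $O(e^{-m})$,
\[
\big|\{s:|c_iT^m\gamma_j(s)-c_jT^m\gamma_i(s)-z|\le\beta^{-C_1m}\}\big|\ll\beta^{-\kappa_1m}
\]
for all segments $\gamma$, all $i\ne j$ and all $z\in\R$.
\end{pro}

\begin{proof}
Consider the non-zero integer polynomials of degree less than $m$ whose coefficients are bounded by $\beta_+$. Let $\mathcal G$ consist of these, together with the combinations $P_1Q_2-P_2Q_1$ of such polynomials in which the two products have different degrees. Then $\sharp\mathcal G=e^{O(m)}$. Each $G\in\mathcal G$ has the form $X^d(g_0+g_1X^{-1}+\cdots)$ with $|g_0|\ge1$ and $g_l=O(l+1)$.

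The bracketed functions form a normal family on $\{|X|>1\}$ that does not accumulate at $0$. So they have boundedly many zeros in a fixed complex neighbourhood of $J$. After these zeros are divided out, they are uniformly bounded below on $J$. Hence $|\{\beta\in J:|G(\beta)|<t\}|\ll t^{\kappa}$ for $t\le1$. For a large constant $C$ it follows that, outside a set of measure $O(e^{-m})$,
\begin{equation}\label{dioph}
|G(\beta)|\ge\beta^{-Cm}\qquad(G\in\mathcal G).
\end{equation}
Fix such a $\beta$ and put $C_1=C+2$. We may assume that $m$ is large and $(i,j)=(1,2)$. Let $Y$ be the set in the statement.

For $s,s'\in Y$ put
\[
P(X)=\sum_{l\le m}\big(a_l(\gamma_1(s),\beta)-a_l(\gamma_1(s'),\beta)\big)X^{m-l},
\]
and define $Q$ similarly from $\gamma_2$. As $c_1\gamma_2-c_2\gamma_1$ is constant, $|c_2P(\beta)-c_1Q(\beta)|\le2\beta^{-C_1m}$. By \eqref{dioph}, $P=0$ if and only if $Q=0$. Two such pairs satisfy $|(P_1Q_2-P_2Q_1)(\beta)|\ll\beta^{m-C_1m}$. So \eqref{dioph} also shows that $\deg P-\deg Q$ has the same value $r$ for all non-zero pairs. If there is no non-zero pair, then $|Y|\ll\beta^{-m}$ and we are done.

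By \eqref{eta}, after exchanging the coordinates if necessary, $(c_1/c_2)\beta^{-r}\le\beta^{-\eta_0}$. In particular $r$ is bounded below. Let $l_0\le l\le m-l_0$, with $l_0$ a large constant. If $s,s'\in Y$ and $\gamma_1(s),\gamma_1(s')$ share $l$ digits, then $\gamma_2(s),\gamma_2(s')$ share $\min(m,l+r)$ digits. Therefore
\begin{equation}\label{diam}
|\gamma_1(s)-\gamma_1(s')|\le\beta^{-\eta_0}\beta^{-l}.
\end{equation}
Cylinders of prime words accumulate at $1$. So, if $J$ is small, there is a prime word $w$ of some length $M$ whose cylinder is at distance more than $\beta^{-\eta_0}$ from that of $0^M$. By \eqref{diam}, for every full word $v$ with length in $[l_0,m-l_0]$, the set $\gamma_1(Y)$ misses the cylinder of $vw$ or that of $v0^M$.

Let $t_1$ be the first renewal time that is at least $l_0$, and $t_{p+1}$ the first that is at least $t_p+M$. The gaps have uniformly exponential tails. So for small $b>0$ we have $t_{\lfloor bm\rfloor}\le m-l_0$ outside a set of exponentially small measure. The remaining points of $\gamma_1(Y)$ avoid $\lfloor bm\rfloor$ successive events, each of conditional probability $\beta^{-M}$. This proves the proposition.
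\end{proof}

\section{The Fourier spectrum}\label{sec:spec}

Let $I\subset[0,1)$ be an interval and $L\ge1$. Regard
\[
F=(\mathbf 1_I-\nu(I))\circ T^L
\]
as a function on $\R/\Z$, and put $\sigma(\xi)=|\widehat F(\xi)|^2$ for $\xi\in\Z$. This is a measure of mass at most $1$. All estimates and exceptional sets below are independent of $I$. We shall cut the digits into blocks of length $K$. The letter $C$ and the implied constants are independent of $K$ unless we say otherwise.

\subsection{A product bound}
For $\theta\in(\R/\Z)^n$ put
\[
S_n(\theta)=\sum_{w\text{ full of length }n}e(w\cdot\theta),\qquad
E_n(\theta)=\sum_{0\le i\le l\le n}|S_{l-i}(\theta_{i+1},\dots,\theta_l)|,
\]
with $S_0=1$. We call $(i,l]$ a \emph{window}. Clearly $1\le E_n\ll\beta^n$.

\begin{lem}\label{sub}
If $\theta$ is cut into consecutive blocks $\theta^{(s)}$ of lengths $n_s$, $1\le s\le q$, then $E_n(\theta)\le C^q\prod_sE_{n_s}(\theta^{(s)})$.
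\end{lem}

\begin{proof}
Regard the blocks as closed intervals of times. Sort the full words occupying a window $(i,l]$ by the first and the last of their renewal times in each block, if there are any. These data determine $i$ and $l$. Given the data, the word is an arbitrary full word between the two recorded times of each block. Each gap between these pieces is empty or is a single prime word of known length, for which there are at most $\beta$ choices. So the sum factorises. Summing over the data gives the bound $\beta^q\prod_s(E_{n_s}(\theta^{(s)})+1)$.
\end{proof}

Given $K$, we shrink $J$ so that $\varepsilon_1,\dots,\varepsilon_K$ are constant on it and $(\beta_+/\beta_-)^K\le2$. Then $E_K$ does not depend on $\beta\in J$. Put
\[
\Phi(u,\beta)=\beta^{-K}E_K(u\beta^{-1},\dots,u\beta^{-K}),
\]
so that $\Phi\ll1$. Split the integral $\widehat F(\xi)$ over the cylinders of the words $w\varepsilon_1\cdots\varepsilon_j$ of length $L$. This gives
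\[
|\widehat F(\xi)|\ll\beta^{-L}\min\big(1,\beta^L/|\xi|\big)\,E_L(\xi\beta^{-1},\dots,\xi\beta^{-L}).
\]
With $q=\lfloor L/K\rfloor$, Lemma \ref{sub} yields
\begin{equation}\label{prod}
|\widehat F(\xi)|\ll_KC^q\min\big(1,\beta^L/|\xi|\big)\prod_{s=0}^{q-1}\Phi(\xi\beta^{-sK},\beta).
\end{equation}
We write $n_s=\lfloor\xi\beta^{-sK}\rfloor$. Given $n_{s+1}$, the integer $n_s$ lies in an interval of length $\beta^K+1$. We shall estimate sums over $\xi$ by summing successively over $n_0=\xi,n_1,\dots,n_q$.

\begin{lem}\label{sieve}
Let $U\subset\R$ be an interval of length $O(\beta_0^K)$. Let $\Omega\subset J$ be a point, or an interval with $|\Omega|\,(1+\sup_U|u|)\ll1$. Then
\[
\sum_{n\in U\cap\Z}\ \sup_{[n,n+1]\times\Omega}\Phi^2\ll1 .
\]
\end{lem}

\begin{proof}
The window $(i,l]$ contributes $S(u,\beta)=\sum_we(uv_w(\beta))$, where $v_w=\sum_jw_j\beta^{-i-j}$. There are at most $\beta^{l-i}$ frequencies $v_w$. They lie in $[0,1]$, are $\beta^{-K}$-separated, and have bounded derivatives in $\beta$. By the mean value theorem for exponential sums \cite{MV},
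\[
\int_{U+[0,1]}\Big|\sum_wb_we(uv_w)\Big|^2du\ll\beta^{K+l-i}
\]
for bounded coefficients $b_w$. Parametrise $\Omega$ affinely by $t\in[0,1]$. Each of $S,S_u,S_t,S_{ut}$ is a combination of such sums with bounded multipliers. Sobolev's inequality on the unit squares gives $\sum_n\sup|S|^2\ll\beta^{K+l-i}$. Now apply Minkowski's inequality, noting that $\sum_{i\le l}\beta^{(l-i)/2}\ll\beta^{K/2}$.
\end{proof}

\subsection{Singularity}

\begin{pro}\label{sing}
If $J$ is small, there is $\kappa_2>0$ such that for all $\beta\in J$,
\[
\sum_{|\xi|\le2\beta^{2L}}|\widehat F(\xi)|\ll\beta^{(1/2-\kappa_2)L}.
\]
\end{pro}

\begin{proof}
\emph{Step 1: independent phases.} We show that, in base $\beta=\beta_0$,
\begin{equation}\label{haar}
\int_{(\R/\Z)^n}|S_n|\,d\theta=o(\beta^{n/2}).
\end{equation}
We follow the classical proof that Riesz products are singular. For a full word $w$ of length $n$, let $X(w)$ be the number of $j$ such that raising $w_j$ by $1$ gives a full word. Put $D(\theta)=\sum_je(\theta_j)$. Lowering a digit preserves fullness, so orthogonality gives
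\[
\int|S_n|^2D=\sum_wX(w),\qquad\int|S_n|^2|D|^2=\sum_w\big(X(w)^2-X(w)+n\big).
\]

Let $\chi_j(x)=1$ if $x+\beta^{-j}$ lies in the same cylinder of order $j-1$ as $x$, and $\chi_j(x)=0$ otherwise. If $t<j$ is a renewal time, then $\chi_j(x)=\chi_{j-t}(T^tx)$. The ergodic theorem for the sequence of prime words therefore gives $n^{-1}\sum_{j\le n}\chi_j\to b$ almost everywhere. Here $b>0$, as $\chi_1=1$ on $[0,1-1/\beta)$.

The index $j$ is counted by $X(w)$ exactly when $\chi_j=1$ on the whole cylinder of $w$. The cylinders of order $n$ on which $\chi_j$ is not constant have total measure $O(\beta^{j-n})$. Hence $\sum_w(X(w)-bn)^2=o(n^2\beta^n)$, and so
\[
\int|S_n|^2|D-bn|^2=o(n^2\beta^n).
\]
On the other hand $\int|D|^2=n$ and $\int|S_n|^2\le\beta^n$. Applying the Cauchy--Schwarz inequality separately on $\{|D|\le bn/2\}$ and on its complement proves \eqref{haar}. Summing over windows, we also get $\int E_n=o(\beta_0^{n/2})$.

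\emph{Step 2: the phases $u\beta^{-j}$.} Let $C$ be the constant of Lemma \ref{sub}. By Step 1 and Jensen's inequality, we can fix $n$ and a real trigonometric polynomial $g$ on $(\R/\Z)^n$ with
\[
g\ge\log\big(C\beta_0^{-n/2}E_n\big),\qquad\int g\le-2 .
\]
Take $K=pn$ with $p$ large, and let $g_s(u)=g(u\beta^{-sn-1},\dots,u\beta^{-sn-n})$. By Lemma \ref{sub},
\[
\Phi(u,\beta)\ll\beta^{-K/2}\exp\sum_{s<p}g_s(u).
\]
The frequencies of $g_s-\int g$ are the numbers $\beta^{-sn}P(1/\beta)$, where $P$ ranges over a fixed finite set of non-zero integer polynomials. Since $\beta_0$ is transcendental, they have modulus $\asymp\beta^{-sn}$ when $J$ is small.

Let $U$ be any interval of length $\beta^K$. If $s'-s$ exceeds a constant, the mean of $(g_s-\int g)(g_{s'}-\int g)$ on $U$ is $O(\beta^{sn-K})$. So $\sum_s(g_s-\int g)$ has mean square $O(p)$ on $U$. Thus $\sum_sg_s\le-p$ outside a subset of $U$ of measure $O(\beta^K/p)$. On that subset we use the Cauchy--Schwarz inequality and Lemma \ref{sieve}. We obtain
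\[
\int_U\Phi\,du\ll p^{-1/2}\beta^{K/2}.
\]

\emph{Step 3.} The sums making up $\Phi$ have frequencies in $[0,1]$. Convolving with a suitable Schwartz function gives
\[
\sup_{[l,l+1]}\Phi(\cdot,\beta)\ll\int\Phi(l+v,\beta)(1+|v|)^{-2}\,dv .
\]
So the sum of these suprema over $\beta^K+O(1)$ consecutive integers $l$ is $O(p^{-1/2}\beta^{K/2})$. Successive summation in \eqref{prod} now bounds $\sum|\widehat F(\xi)|$ by $O_K(L\,(Cp^{-1/2})^q\beta^{L/2})$. Fix $p$ so that $Cp^{-1/2}\le1/2$.
\end{proof}

\subsection{Flattening}
We next show that $\Phi$ can be large only for few bases.

\begin{lem}\label{EK}
For every $\eta>0$ there is $N_0$ such that the following holds for all $K\ge2$. Let $n'$ be an integer of large modulus, and $\Omega\subset J$ an interval of length $O(1/|n'|)$. The set of $\beta\in\Omega$ for which there is $u$ with
\[
|u\beta^{-K}-n'|\le2,\qquad\Phi(u,\beta)>\eta
\]
can be covered by $K^{N_0}$ intervals of length $O(\beta_0^{-K}/|n'|)$.
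\end{lem}

\begin{proof}
Fix a small $\zeta>0$, and call a phase $\theta_j$ \emph{large} if $\|\theta_j\|\ge\zeta$. We first show that, in base $\beta_0$, the quantity $\beta_0^{-n}|S_n(\theta)|$ tends to $0$ uniformly as the number of large phases tends to infinity.

Choose $M$ so that $10^{M-1}$ is full. Let $G\subset[1,n-M+1]$ be a maximal $M$-separated set of indices of large phases. Call $j\in G$ \emph{free} for a word if $j-1$ is a renewal time and the next $M$ digits are $0^M$ or $10^{M-1}$. Exchanging these two blocks changes neither the fullness of the word nor the set of free indices. Summing over these exchanges gives
\[
\beta_0^{-n}|S_n(\theta)|\le\mathbb E\,(\cos\pi\zeta)^{\sharp\{\text{free indices}\}},
\]
where the expectation is for Lebesgue measure. An index $j$ is free with probability $2\beta_0^{-M}u_{j-1}\gg1$. Given this, an index $j'>j$ is free with probability $2\beta_0^{-M}u_{j'-j-M}$. By Lemma \ref{mix}, the number of free indices has mean $\gg\sharp G$ and variance $O(\sharp G)$. Chebyshev's inequality proves the assertion.

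The windows omitting more than $H$ places contribute $O(H\beta_0^{-H})$ to $\Phi$, and there are $O(H^2)$ other windows. So $\Phi(u,\beta)>\eta$ implies that at most $N_1=N_1(\eta)$ of the numbers $y_i=u\beta^{i-K}$, $0\le i<K$, are large.

The rest is the Erd\H os--Kahane argument. Let $p_i$ be the integer nearest to $y_i$. There are $O(1)$ choices for $(p_0,p_1)$. Since $y_{i+2}=y_{i+1}^2/y_i$,
\[
|p_{i+2}-p_{i+1}^2/p_i|\ll\max(\|y_i\|,\|y_{i+1}\|,\|y_{i+2}\|).
\]
So, given $p_i$ and $p_{i+1}$, there are $O(1)$ choices for $p_{i+2}$. If $\zeta$ was chosen small, there is only one unless one of the three phases is large. Hence there are at most $K^{N_0}$ sequences $(p_i)$. Each determines $\beta$ up to a small error, since $\beta=p_{K-1}/p_{K-2}+O(\beta_0^{-K}/|n'|)$.
\end{proof}

\begin{pro}\label{flat}
Let $\delta\in(0,1)$. If $J$ is small, there is $\omega>0$ with the following property. For each $L$ and all $\beta\in J$ outside a set of measure $O(\beta_-^{-\omega L})$, every measure $\mu$ on $\Z$ of mass at most $1$ satisfies
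\[
\|\mu*\sigma\|_2\ll_\delta\beta^{-\omega L}\|\mu\|_2+\beta^{-(1-\delta)L/2}.
\]
\end{pro}

\begin{proof}
Put $\delta_1=\delta/25$. We shall choose first $\eta$ small and then $K$ large, both in terms of $\delta$. We may assume that $L$ is large. Let $\sigma'$ be the restriction of $\sigma$ to the range
\begin{equation}\label{range}
\beta^{(1-\delta_1)L}\le|\xi|\le\beta^{(1+\delta_1)L}.
\end{equation}

\emph{Step 1: the other frequencies are negligible.} The step function $F$ has $O(\beta^L)$ jumps, so $\|F-F(\cdot+h)\|_2^2\ll\beta^L|h|$. Averaging over $|h|\le1/N$ gives
\begin{equation}\label{tail}
\sigma\{|\xi|>N\}\ll\beta^L/N .
\end{equation}
For the low frequencies, divide $[0,1)$ into equal intervals $U$ of length $\asymp\beta^{-(1-\delta_1/2)L}$. Split $U$ along the cylinders of order $j=\lfloor(1-\delta_1/4)L\rfloor$. By Lemmas \ref{cyl} and \ref{mix},
\[
\Big|\int_UF\Big|\ll(\beta^j|U|+j)\,\beta^{-j}\lambda^{L-j}\ll|U|\,\lambda^{\delta_1L/4}.
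\]
Let $G$ be a trigonometric polynomial of degree at most $\beta^{(1-\delta_1)L}$. Replace $G$ by its mean on each $U$ and use Bernstein's inequality. We get $|\int FG|\ll(\lambda^{\delta_1L/4}+\beta^{-\delta_1L/2})\|G\|_2$. Thus $\sigma-\sigma'$ has mass $O(\beta^{-\kappa L})$, and it suffices to prove the proposition for $\sigma'$.

\emph{Step 2: most frequencies meet few peaks.} Call an integer $n$ a \emph{peak} for $\beta$ if $\Phi(u,\beta)>\eta$ for some $u\in[n,n+1]$. Put $q_0=\lfloor(1-2\delta_1)q\rfloor$. Call $\xi$ \emph{peaked} if $n_s$ is a peak for at least $8\delta_1q$ indices $s<q_0$. Let $W(\beta)$ be the sum of the square of the right side of \eqref{prod} over the peaked $\xi$ in \eqref{range}. We estimate the integral of $W$.

Fix a dyadic interval $J_1$ of length $\asymp1/L$ meeting $J$, and a point $\beta_1\in J_1\cap J$. Then $\beta^j\asymp\beta_1^j$ on $J_1$ for $j\le2L$. Fix also a range $\Xi\le|\xi|<2\Xi$ meeting \eqref{range}, and a set $\mathcal I\subset[0,q_0)$ of at least $8\delta_1q$ indices. For $s\le q_0$, call a dyadic subinterval of $J_1$ \emph{of level $s$} if its length $\Delta_s$ is the largest power of $2$ not exceeding $\beta_1^{sK}/\Xi$. Then $|n_s|\asymp1/\Delta_s$.

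Let $\varphi_s=\Phi(\xi\beta^{-sK},\beta)^2$, multiplied when $s\in\mathcal I$ by the indicator that $n_s$ is a peak. For $\Omega$ of level $s$, put
\[
W_s(n,\Omega)=\int_{\Omega\cap J}\ \sum_{\xi:\,n_s=n}\ \prod_{s'<s}\varphi_{s'}\,d\beta .
\]
We claim that $W_s(n,\Omega)\le|\Omega|\prod_{s'<s}A_{s'}$, where
\[
A_s=C\quad(s\notin\mathcal I),\qquad A_s=CK^{N_0}\beta_1^{-K}\quad(s\in\mathcal I).
\]
This is clear for $s=0$. Let $\Omega'$ have level $s+1$, and fix $n_{s+1}=n'$. The interval $\Omega'$ consists of $\asymp\beta_1^K$ intervals $\Omega$ of level $s$. On each of them $n_s$ ranges over an interval of length $O(\beta_1^K)$. By Lemma \ref{sieve} and the inductive hypothesis, each $\Omega$ contributes $O(|\Omega|\prod_{s'<s}A_{s'})$ to $W_{s+1}(n',\Omega')$. If $s\in\mathcal I$, Lemma \ref{EK} shows that only $O(K^{N_0})$ of the $\Omega$ contribute at all. This proves the claim.

For $s\ge q_0$ we use $\Phi\ll1$. There are $O_K(\beta_1^{3\delta_1L})$ values of $n_{q_0}$, at most $2^q$ sets $\mathcal I$, and $O(L)$ values of $\Xi$. Therefore
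\[
\int_{J_1\cap J}W\,d\beta\ll_K|J_1|\,L\,\beta_1^{3\delta_1L}\,C^q\big(K^{N_0}\beta_1^{-K}\big)^{8\delta_1q}\ll_K|J_1|\,\beta_-^{-2\delta_1L},
\]
provided that $K$ is large in terms of $\delta$ and $\eta$. So, outside a set of $\beta$ of measure $O_K(\beta_-^{-\delta_1L})$, the peaked frequencies have $\sigma'$-mass $O_K(\beta_-^{-\delta_1L})$. We fix such a $\beta$.

\emph{Step 3: thin sets have small mass.} Say that $B\subset\Z$ is \emph{thin at $s$} if its intersection with any interval of length $\beta^{(s+1)K}$ can be covered by four intervals of length $\beta^{sK}$. For $\xi\in B$, each value of $n_{s+1}$ then allows only $O(1)$ values of $n_s$.

Suppose that $B$ is thin at $12\delta_1q$ or more indices $s<q$. If $\xi\in B$ is not peaked, then $n_s$ is not a peak for at least $\delta_1q$ of these indices. Fix the set of such indices, and sum the square of \eqref{prod} successively. Each such index contributes $O(\eta^2)$, and each other index contributes $O(1)$ by Lemma \ref{sieve}. The total is $O_K(C^q\eta^{2\delta_1q})$. We choose $\eta$ so small that this is $O_K(2^{-q})$; the choice does not depend on $K$. Together with Step 2 we get
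\begin{equation}\label{thin}
\sigma'(B)\ll\beta^{-\kappa_3L},
\end{equation}
where $\kappa_3>0$ depends only on $\delta$ and $\beta_0$. From now on $K$ is fixed, and constants may depend on it.

\emph{Step 4: the inverse theorem.} If $\sigma'$ has mass at most $\beta^{-\kappa_3L/2}$, there is nothing to prove. Otherwise let $\mu'$ be its normalisation. Take $\epsilon<\min(\delta_1,\kappa_3/4)$ and $D_0=\lceil20K\log_2\beta_+\rceil$ in Theorem \ref{inv}. Let $r$ be minimal with $2^{rD-1}>2\beta^{(1+\delta_1)L}$. Let $\mu$ be a probability measure on an interval of $2^{rD-1}$ integers, and suppose that $\|\mu*\mu'\|_2\ge2^{-\epsilon'rD}\|\mu\|_2$. Let $A$ and $B$ be given by the theorem.

If $R_j'=1$, then $B$, in its original position, is thin at every $s$ with
\[
2^{jD}\le\beta^{sK}<\beta^{(s+1)K}\le2^{(j+1)D}.
\]
If this happened for $20\delta_1r$ indices $j$, then $B$ would be thin at $12\delta_1q$ or more indices $s<q$. By \eqref{thin} this would contradict $\mu'(B)\ge2^{-\epsilon rD}$. Hence $\sharp A\ge2^{(1-\epsilon)(1-20\delta_1)rD}$, and
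\[
\|\mu\|_2^2\le2^{2\epsilon rD}\|\mu|_A\|_2^2\le2^{2\epsilon rD+1}/\sharp A\ll\beta^{-(1-\delta)L}.
\]
This proves the proposition for such $\mu$. A general $\mu$ is a sum of pieces on consecutive intervals of $2^{rD-1}$ integers. The convolutions of the pieces with $\sigma'$ have supports of bounded overlap. So the result follows by normalising the pieces and summing the squares of the norms.
\end{proof}

\section{Joint distribution of orbits}

Put $a=\kappa_1/C_1$, with the constants of Proposition \ref{sep}. We apply Proposition \ref{flat} with $\delta=\min(a/4,\kappa_2/2,1/2)$. This fixes $J$ for the rest of the paper. We let $T$ act on $[0,1)^k$ coordinatewise.

\subsection{Distribution of segments}

\begin{pro}\label{seg}
For each $m$ there is a set $X_m\subset J$ of measure $O(e^{-\kappa m})$ with the following property. For $\beta\in J\setminus X_m$, every segment $\gamma$ with domain $\Sigma$, and every box $R$,
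\[
|\{s\in\Sigma:T^m\gamma(s)\in R\}|=|\Sigma|\,\nu^k(R)+O(e^{-\kappa m}).
\]
\end{pro}

\begin{proof}
We prove the statement for every set of $d$ coordinates, by induction on $d$. We label them $1,\dots,d$. The case $d=1$ is Lemma \ref{mix}. Write $R=\prod I_i$ and $f_i=\mathbf 1_{I_i}-\nu(I_i)$. By the inductive hypothesis it suffices to bound
\[
\mathcal A=\int_\Sigma\prod_{i\le d}f_i(T^m\gamma_i(s))\,ds .
\]
We shall write $m=m_1+L$, with both terms comparable to $m$. We discard the exceptional bases of Proposition \ref{sep} at time $m_1$, of Proposition \ref{flat} at time $L$, and of the inductive hypothesis at time $m_1$.

Let $F_i=f_i\circ T^L$ and $\sigma_i=|\widehat F_i|^2$. Let $\rho$ be the image of Lebesgue measure on $\Sigma$ under $T^{m_1}\gamma$, so that $\mathcal A=\int\prod_iF_i\,d\rho$. The measure $\rho$ lives on $O(\beta^{m_1})$ segments of direction $\mathbf c$, each carrying $\beta^{-m_1}$ times its parameter length. Below, $H$ is an integer with $H\asymp\beta^{\omega'L}$, where $\omega'>0$ is a sufficiently small constant.

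\smallskip
\emph{The case $d=2$.} Take $m_1=\lfloor m/(C_1+1)\rfloor$. Rescale $s$ so that $c_1=1$, and put $c=c_2$. The pieces of $\rho$ have the form $\{(u,cu+z_j):u\in U_j\}$. Divide $[0,1)$ into $H$ equal intervals $U$, and put
\[
\rho_U=\beta^{-m_1}\sum_{j:\,U_j\supset U}\delta_{z_j},\qquad G_U(y)=\int F_2(y+z)\,d\rho_U(z).
\]
We discard the two incomplete ends of each piece. Then
\[
|\mathcal A|\le\sum_U\Big|\int_UF_1(u)G_U(cu)\,du\Big|+O(H^{-1})\ll H^{1/2}\max_U\|G_U\|_2+H^{-1}.
\]
The measure $\rho_U$ has bounded mass and bounded support. By Proposition \ref{sep}, it gives mass $O(H\beta^{-aL})$ to each interval of length $\beta^{-L}$.

Let $N=\beta^{(1+\delta)L}$ and $P(z)=\sum_{|\xi|\le N}\sigma_2(\xi)e(\xi z)$. By \eqref{tail},
\[
\|G_U\|_2^2=\sum_\xi\sigma_2(\xi)|\widehat\rho_U(\xi)|^2\le\iint|P(z-z')|\,d\rho_U(z)\,d\rho_U(z')+O(\beta^{-\delta L}).
\]
Iterating Proposition \ref{flat}, we find a constant integer $r$ such that
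\[
\|P^r\|_2^2\le\|\sigma_2^{*r}\|_2^2\ll\beta^{-(1-\delta)L}.
\]
The sampling inequality \eqref{samp} gives
\[
\iint|P(z-z')|^{2r}\,d\rho_U\,d\rho_U\ll N\cdot H\beta^{-aL}\cdot\beta^{-(1-\delta)L}\le H\beta^{-aL/2}.
\]
By H\"older's inequality, $\|G_U\|_2^2\ll(H\beta^{-aL/2})^{1/(2r)}+\beta^{-\delta L}$. So $\mathcal A$ is exponentially small if $\omega'$ is small.

\smallskip
\emph{The case $d\ge3$.} Take $L=\lfloor bm\rfloor$ and $N=\lceil\beta^{2L}\rceil$. If $b>0$ is small, the inductive hypothesis shows that each $(d-1)$-dimensional marginal of $\rho$ gives mass $O(N^{-(d-1)})$ to cubes of side $1/N$. The one-dimensional marginals have bounded densities. So we may replace each $F_i$ by its Fej\'er mean $\widetilde F_i$ of degree $N$, with an error $O(L\beta^{-L})$. Note that $|\widetilde F_i|\le1$.

Translation by $s\mathbf c$ on the torus changes $\rho$ by $O(|s|)$ in total variation. Let $\phi$ be a probability density on $\R$ with $\operatorname{supp}\widehat\phi\subset[-H,H]$ and $\int|s|\phi(s)\,ds\ll1/H$. Put
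\[
\Lambda(G)=\iint G(\tau+s\mathbf c)\,\phi(s)\,ds\,d\rho(\tau).
\]
Then $\mathcal A=\Lambda(\widetilde F_1\otimes\dots\otimes\widetilde F_d)+O(H^{-1}+L\beta^{-L})$. The functional $\Lambda$ annihilates every character $\xi\in\Z^d$ with $|\mathbf c\cdot\xi|>H$.

Let $G_1$ be a trigonometric polynomial in one of the variables and $G'$ one in the other $d-1$ variables, both of degree at most $N$. By the Cauchy--Schwarz inequality and \eqref{samp},
\begin{equation}\label{bessel}
|\Lambda(G_1\otimes G')|\ll\|G_1\|_2\,\|G'\|_2 .
\end{equation}

For integers $v\ge0$ with $2^v\le\beta^{(1-\kappa_2)L}$, let
\[
A_{i,v}=\{|\xi|\le N:2^{-v-1}<\sigma_i(\xi)\le2^{-v}\},
\]
and let $G_{i,v}$ be the part of $\widetilde F_i$ with frequencies in $A_{i,v}$. By Proposition \ref{sing}, the rest of $\widetilde F_i$ has squared norm
\[
\ll\beta^{-(1-\kappa_2)L/2}\,\beta^{(1/2-\kappa_2)L}=\beta^{-\kappa_2L/2}.
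\]
It is negligible by \eqref{bessel}. There remain $O(L^d)$ terms $\Lambda(G_{1,v_1}\otimes\dots\otimes G_{d,v_d})$.

Consider one of them, and relabel so that $v_1\le v_2$. We may delete from $G_{2,v_2}\otimes\dots\otimes G_{d,v_d}$ every frequency for which there is no $\xi_1\in A_{1,v_1}$ with $|\mathbf c\cdot\xi|\le H$. Call the result $G'$. For the remaining frequencies, $\sum_{i\ge2}\lfloor c_i\xi_i/c_3\rfloor$ lies in a set $V\subset\Z$ with
\[
\sharp V\ll H\,\sharp A_{1,v_1}\ll H2^{v_1}.
\]
Let $\mu$ be the image of $\sigma_2|_{A_{2,v_2}}$ under $\xi\mapsto\lfloor c_2\xi/c_3\rfloor$, so that $\|\mu\|_2^2\ll2^{-v_2}$. Fix $\xi_4,\dots,\xi_d$ and sum over $\xi_2,\xi_3$ first. Using Proposition \ref{flat}, we obtain
\begin{align*}
\|G'\|_2^2&\le\sup_{z\in\Z}(\mu*\sigma_3)(V-z)\le(\sharp V)^{1/2}\|\mu*\sigma_3\|_2\\
&\ll(H2^{v_1})^{1/2}\big(\beta^{-\omega L}2^{-v_2/2}+\beta^{-(1-\delta)L/2}\big)\ll H^{1/2}\big(\beta^{-\omega L}+\beta^{-\kappa_2L/4}\big).
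\end{align*}
By \eqref{bessel}, $\mathcal A$ is again exponentially small if $\omega'$ is small.
\end{proof}

\subsection{Return to the parameter space}
For each large $t$, fix a partition $\mathcal P_t$ of $J$ into intervals $\Omega$ with $|\Omega|\asymp\beta^{-t}$ for $\beta\in\Omega$.

\begin{pro}\label{par}
Let $m\ge1$, $h\ge0$, $m+h\le t/10$ and $n=t+m$. Apart from intervals of total length $O(e^{-\kappa m})$, each $\Omega\in\mathcal P_t$ contains a point $\beta_*$ such that, for all boxes $R$ and $R'$,
\[
\frac{|\{\beta\in\Omega:\bT_\beta^n\in R,\ \bT_\beta^{n+h}\in R'\}|}{|\Omega|}
=\nu_{\beta_*}^k\big(R\cap T_{\beta_*}^{-h}R'\big)+O\big(t\beta_+^{kh}e^{-\kappa m}\big).
\]
\end{pro}

\begin{proof}
Discard the intervals contained in $X_m$, and choose $\beta_*\in\Omega\setminus X_m$ in each of the others. By Lemma \ref{cyl}, the $x_i$-cylinders of order $t$ cut $\Omega$ into $O(t)$ pieces. Take a point $\beta'$ in one piece and put $s=\beta_*^{t-1}(\beta-\beta')$. On that piece,
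\[
\bT_\beta^t=\gamma(s)+O(t^2\beta_*^{-t}),\qquad\gamma(s)=\bT_{\beta'}^t+s\,\mathbf c(\beta').
\]
After removing ends of $s$-length $O(t^2\beta_*^{-t})$, the map $\gamma$ is a segment.

By Lemma \ref{stab}, for $s$ outside a set of measure $O(\beta_*^{-t/2})$, the points $\bT_\beta^n$ and $\bT_\beta^{n+h}$ are within $O(\beta_*^{-t/2})$ of $T_{\beta_*}^m\gamma(s)$ and $T_{\beta_*}^{m+h}\gamma(s)$. The set $R\cap T_{\beta_*}^{-h}R'$ is a disjoint union of $O(\beta_+^{kh})$ boxes. Apply Proposition \ref{seg}, with $R$ and $R'$ enlarged or shrunk by $O(\beta_*^{-t/2})$, and sum over the pieces.
\end{proof}

Taking $h=0$ and $m=\lfloor n/20\rfloor$, we obtain for every box $R$
\begin{equation}\label{upper}
|\{\beta\in J:\bT_\beta^n\in R\}|\ll|R|+e^{-\kappa n}.
\end{equation}

\section{Proof of Theorem \ref{thmA}}

Countably many of the intervals $J$ cover almost all of $(1,\infty)$, so it suffices to work in one of them. If $\sum|R_n|<\infty$, the theorem follows from \eqref{upper} and the Borel--Cantelli lemma. Assume that the series diverges, and put
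\[
f_n(\beta)=\mathbf 1_{R_n}(\bT_\beta^n)-\nu_\beta^k(R_n).
\]
By Lemma \ref{stab}, the second term varies by $O(e^{-\kappa t})$ on each interval of $\mathcal P_t$. We estimate $\int_Jf_nf_{n+h}$ for large $n$.

Suppose first that $0\le h\le(\log n)^2$. Apply Proposition \ref{par} with $m=\lfloor n/20\rfloor$. For every $\beta_*\in J$, Lemma \ref{mix} gives
\[
\big|\nu_{\beta_*}^k(R_n\cap T_{\beta_*}^{-h}R_{n+h})-\nu_{\beta_*}^k(R_n)\,\nu_{\beta_*}^k(R_{n+h})\big|\ll\lambda^h|R_{n+h}| .
\]
Therefore
\begin{equation}\label{near}
\Big|\int_Jf_nf_{n+h}\Big|\ll\lambda^h|R_{n+h}|+e^{-\kappa n}.
\end{equation}

Suppose next that $h>(\log n)^2$. Put $m=\lfloor\min(h/2,(n+h)/20)\rfloor$ and $t=n+h-m$. Then $m\gg h$ and $t\ge n+h/2$. By Lemma \ref{cyl}, the function $\mathbf 1_{R_n}(\bT_\beta^n)$ has $O(\beta^n/t+n)$ jumps in an interval of length $1/t$ around $\beta$. So the intervals of $\mathcal P_t$ containing a jump have total length $O(e^{-\kappa h})$. On every other interval, $f_n$ is constant up to $O(e^{-\kappa t})$. By Proposition \ref{par}, applied to the single time $t+m=n+h$, the mean of $f_{n+h}$ is $O(te^{-\kappa m})$ on all these intervals except some of total length $O(e^{-\kappa m})$. Hence
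\begin{equation}\label{far}
\Big|\int_Jf_nf_{n+h}\Big|\ll(n+h)e^{-\kappa h}.
\end{equation}

Summing \eqref{near} and \eqref{far}, we find a constant $n_*$ such that for $n_*\le M<N$,
\begin{equation}\label{var}
\int_J\Big(\sum_{M<n\le N}f_n\Big)^2d\beta\ll\sum_{M<n\le N}\big(|R_n|+n^{-2}\big).
\end{equation}
We use the following standard lemma \cite[Lemma 1.5]{Har}. Let $g_n\ge0$ be functions on a finite measure space. Let $0\le b_n\le\phi_n$ be bounded constants with $\Psi_N=\sum_{n\le N}\phi_n\to\infty$. If
\[
\int\Big(\sum_{M<n\le N}(g_n-b_n)\Big)^2\ll\Psi_N-\Psi_M\qquad\text{for all }M<N,
\]
then $\sum_{n\le N}(g_n-b_n)=O(\Psi_N^{1/2}\log^2(\Psi_N+2))$ almost everywhere.

Choose $C$ with $\nu_\beta^k(R)\le C|R|$ for all $\beta\in J$. For $n>n_*$ take $b_n=C|R_n|$, $g_n=f_n+b_n$ and $\phi_n=b_n+n^{-2}$. Then \eqref{var} gives the counting formula. Assertion (1) follows by taking for $R_n$ a fixed rational box. Assertion (2) follows because $\nu_\beta^k(R)\asymp|R|$. \qed

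\section{Proof of Theorem \ref{thmB}}

Let $\mathcal O$ be the union of the interiors of the intervals $J$. By compactness, we may assume that $I$ lies in the interior of one of them. Choose $\alpha_0\le1/(2k)$ so small that, for large $n$, the number $\beta_+^{-2k\alpha_0n}$ is much larger than the error term in \eqref{upper}, and than that in Proposition \ref{par} for $h=0$ and $m=\lfloor n/(20k)\rfloor$. Put
\[
d=\frac{1-(k-1)\alpha}{1+\alpha},\qquad E=E(\{\ell_n\},\mathbf y).
\]
Let $0<\epsilon<\alpha_0$, and consider intervals $I'=[\beta_1,\beta_2]\subset I$ with $\beta_2\le\beta_1^{1+\epsilon}$.

\subsection{Upper bound}
We may assume that $\epsilon<\alpha$, the case $\alpha=0$ being trivial. Put $\psi=\beta_1^{-(\alpha-\epsilon)n}$ and $r=\psi\beta_2^{-n}$. For large $n$, the $n$-th condition in the definition of $E$ implies that $\beta$ lies in
\[
Y_n=\{\beta\in I':\max_i|T_\beta^nx_i-y_i|<\psi\}.
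\]
Let $\beta\in Y_n$ and $\beta'\in[\beta,\beta+r]$. By Lemma \ref{cyl}, each $T_{\beta'}^nx_i$ is within $O(\psi)$ of $y_i$ or of $0$. The second alternative covers the case in which an endpoint of a cylinder is crossed. So $\bT_{\beta'}^n$ lies in one of $2^k$ boxes of volume $O(\psi^k)$.

By \eqref{upper}, $|Y_n+[0,r]|\ll\psi^k$. Hence $Y_n$ can be covered by $O(\psi^k/r)$ intervals of length $r$. Summing over $n$ gives $\dimH(E\cap I')\le d+O(\epsilon)$. Cover $I$ by finitely many intervals $I'$ and let $\epsilon\to0$.

\subsection{Lower bound}
We use Falconer's criterion for large intersection \cite{Fal}, in local form. Let $I'$ be a dyadic interval, and let $Y_n$ be open sets. Suppose that there is $c>0$ such that, for every dyadic $U\subset I'$ and all large $n$, the $s$-dimensional Hausdorff content of $Y_n\cap U$ is at least $c|U|^s$. Then $\dimH(I'\cap\limsup Y_n)\ge s$.

Take $I'$ dyadic, and restrict $n$ to a subsequence on which $\ell_n\le(\alpha+\epsilon)n$. Put $\psi=\beta_2^{-(\alpha+\epsilon)n}$, and let $Y_n$ be the interior of
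\[
\{\beta\in I':\max_i|T_\beta^nx_i-y_i|<\psi\}.
\]
Then $\limsup Y_n\subset E$. Put $m=\lfloor n/(20k)\rfloor$ and $t=n-m$, and fix a dyadic $U\subset I'$. For large $n$, the intervals $\Omega\subset U$ to which Proposition \ref{par} applies cover at least half of $U$. Each of them satisfies $|Y_n\cap\Omega|\asymp\psi^k|\Omega|$. Let $\mu$ be normalised Lebesgue measure on the part of $Y_n$ that lies in these intervals.

Let $V$ be an interval with $|V|\le|U|$. If $|V|\ge\beta_1^{-t}$, then $\mu(V)\ll|V|/|U|$. Otherwise write $|V|=\beta_1^{-vn}$, so that $v\ge1-1/(20k)$. By Lemma \ref{cyl} for $x_1$,
\[
|Y_n\cap V|\ll\min\big(|V|,\ (\beta_2^n|V|+n)\,\psi\beta_1^{-n}\big).
\]
Dividing by $\psi^k|U|$, we get $\mu(V)\ll|U|^{-1}\beta_1^{(w+O(\epsilon))n}$, where
\[
w=\min\big(k\alpha-v,\ (k-1)\alpha-\min(v,1)\big).
\]
We check that $w\le-vd$, using $1-d=k\alpha/(1+\alpha)$.
\begin{itemize}
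\item If $v\ge1+\alpha$, then $k\alpha-v\le-vd$.
\item If $1\le v\le1+\alpha$, then $(k-1)\alpha-1=-(1+\alpha)d\le-vd$.
\item If $v\le1$, then $\alpha\le1/(2k)$ gives $v\ge(k-1)(1+\alpha)/k$. Hence $(k-1)\alpha-v\le-vd$.
\end{itemize}
So for some $s=d-O(\epsilon)$ and all large $n$, we have $\mu(V)\ll(|V|/|U|)^s$ for every interval $V$. The implied constant does not depend on $U$. Therefore the $s$-dimensional content of $Y_n\cap U$ is $\gg|U|^s$, and $\dimH(E\cap I')\ge s$. Letting $\epsilon\to0$ completes the proof. \qed

\section{Application}

In a Pisot base every rational number has an eventually periodic expansion \cite{Schm}. In a typical base the situation is as far from this as possible.

\begin{cor}
Almost every $\beta>1$ has the following property. For every $k$ and all distinct algebraic numbers $x_1,\dots,x_k\in(0,1]$, the sequence $(T_\beta^nx_1,\dots,T_\beta^nx_k)$ is equidistributed for $\nu_\beta^k$.
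\end{cor}

\begin{proof}
There are countably many such tuples. Apply Theorem \ref{thmA} to each.
\end{proof}

Runs of zeros in the expansion of $1$ were studied in \cite{LPWW} by means of \eqref{one}. We can now treat common runs. Let $z_n(\beta)$ be the largest $r$ such that the digits in places $n+1,\dots,n+r$ vanish in the expansions of all of $x_1,\dots,x_k$.

\begin{cor}
For almost every $\beta>1$,
\[
\limsup_{n\to\infty}\frac{z_n(\beta)}{\log_\beta n}=\frac1k .
\]
For $I$ and $\alpha_0$ as in Theorem \ref{thmB}, and $0<\alpha\le\alpha_0$,
\[
\dimH\Big\{\beta\in I:\limsup_{n\to\infty}\frac{z_n(\beta)}n\ge\alpha\Big\}=\frac{1-(k-1)\alpha}{1+\alpha}.
\]
\end{cor}

\begin{proof}
We have $z_n\ge r$ if and only if $T_\beta^nx_i<\beta^{-r}$ for all $i$. The first assertion follows from Theorem \ref{thmA} with $R_n=[0,n^{-s})^k$ for rational $s>0$. The set in the second assertion contains $E(\{\lceil\alpha n\rceil\},\mathbf 0)\cap I$, and it is contained in $E(\{\lfloor\alpha'n\rfloor\},\mathbf 0)\cap I$ for every $0<\alpha'<\alpha$. Apply Theorem \ref{thmB}.
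\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} M. Aspenberg and T. Persson, Shrinking targets in parametrised families, \emph{Math. Proc. Cambridge Philos. Soc.} 166 (2019), 265--295.

\bibitem{BY} V. Beresnevich and L. Yang, Khintchine's theorem and Diophantine approximation on manifolds, \emph{Acta Math.} 231 (2023), 1--30.

\bibitem{BS} V. Bergelson and Y. Son, Joint normality of representations of numbers: an ergodic approach, arXiv:2208.08596.

\bibitem{Bl} F. Blanchard, $\beta$-expansions and symbolic dynamics, \emph{Theoret. Comput. Sci.} 65 (1989), 131--141.

\bibitem{BuS} A. I. Bufetov and B. Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, \emph{Adv. Math.} 260 (2014), 84--129.

\bibitem{Fal} K. J. Falconer, Sets with large intersection properties, \emph{J. London Math. Soc.} 49 (1994), 267--280.

\bibitem{FW} A.-H. Fan and B.-W. Wang, On the lengths of basic intervals in beta expansions, \emph{Nonlinearity} 25 (2012), 1329--1343.

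\bibitem{Har} G. Harman, \emph{Metric Number Theory}, Clarendon Press, Oxford, 1998.

\bibitem{HV} R. Hill and S. Velani, The ergodic theory of shrinking targets, \emph{Invent. Math.} 119 (1995), 175--198.

\bibitem{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{Host} B. Host, Mixing of all orders and pairwise independent joinings of systems with singular spectrum, \emph{Israel J. Math.} 76 (1991), 289--298.

\bibitem{LLVZ} B. Li, L. Liao, S. Velani and E. Zorin, The shrinking target problem for matrix transformations of tori: revisiting the standard problem, \emph{Adv. Math.} 421 (2023), 108994.

\bibitem{LPWW} B. Li, T. Persson, B. Wang and J. Wu, Diophantine approximation of the orbit of 1 in the dynamical system of beta expansions, \emph{Math. Z.} 276 (2014), 799--827.

\bibitem{LWW} F. L\"u, B. Wang and J. Wu, Diophantine analysis of the expansions of a fixed point under continuum many bases, arXiv:2103.00546.

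\bibitem{LW} F. L\"u and J. Wu, Diophantine analysis in beta-dynamical systems and Hausdorff dimensions, \emph{Adv. Math.} 290 (2016), 919--937.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, \emph{J. London Math. Soc.} 8 (1974), 73--82.

\bibitem{Pa} W. Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 401--416.

\bibitem{PSS} Y. Peres, W. Schlag and B. Solomyak, Sixty years of Bernoulli convolutions, in \emph{Fractal Geometry and Stochastics II}, Birkh\"auser, 2000, 39--65.

\bibitem{PS} T. Persson and J. Schmeling, Dyadic Diophantine approximation and Katok's horseshoe approximation, \emph{Acta Arith.} 132 (2008), 205--230.

\bibitem{RS} E. Rossi and P. Shmerkin, On measures that improve $L^q$ dimension under convolution, \emph{Rev. Mat. Iberoam.} 36 (2020), 2217--2236.

\bibitem{Sch} J. Schmeling, Symbolic dynamics for $\beta$-shifts and self-normal numbers, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 675--694.

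\bibitem{Schm} K. Schmidt, On periodic expansions of Pisot numbers and Salem numbers, \emph{Bull. London Math. Soc.} 12 (1980), 269--278.

\bibitem{Sh} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} 189 (2019), 319--391.

\bibitem{Wu} Y.-F. Wu, Inhomogeneous and simultaneous Diophantine approximation in beta dynamical systems, arXiv:2204.00780.

\end{thebibliography}

\end{document}
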